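\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{conj}[thmintro]{Conjecture}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Sc}{\mathrm{sc}}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}

\begin{document}

\title[Parameters of Hecke algebras via congruences]{Parameters of Hecke algebras\\
for classical $p$-adic groups, via congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

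\begin{abstract}
Lusztig conjectured that the affine Hecke algebra of any Bernstein block of a reductive $p$-adic group has the same parameters as that of some unipotent block. Solleveld proved this for classical groups, by means of M\oe glin's endoscopic classification of their discrete series and the method of close local fields.

We give a short proof which needs neither, and which is the same for all non-archimedean local fields. Harish-Chandra's $\mu$-function is constant unless the inducing representation is self-dual up to a twist. We transport this fact along congruences modulo $\ell$ between representations of general linear groups, and we let $\ell$ vary. The parameters for the principal series of quasi-split groups follow as well.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Affine Hecke algebras control much of the smooth representation theory of a connected reductive group $G$ over a non-archimedean local field $F$. A Bernstein block of $G$ is given by a Levi subgroup $M$ and the set $\mc O$ of unramified twists of a supercuspidal $M$-representation. Extending work of Heiermann \cite{Hei2}, Solleveld \cite{SolEnd} attached to it an affine Hecke algebra $\mc H(\mc O,G)$. This algebra has a root system $\Sigma_{\mc O}^\vee$, and each root carries two real numbers $q_\alpha \geq q_{\alpha*} \geq 1$, which locate the poles of Harish-Chandra's $\mu$-function. If the residue field of $F$ has $q$ elements, the \emph{labels} are defined by
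\[
q^{\lambda(\alpha)} = q_\alpha q_{\alpha*}, \qquad q^{\lambda^*(\alpha)} = q_\alpha q_{\alpha*}^{-1}.
\]
We recall the details in Section \ref{sec:1}. The following is Lusztig's conjecture \cite{Lus3}, in the form studied in \cite{Sol}.

\begin{conj}\label{conj:A}
On every irreducible component of $\Sigma_{\mc O}^\vee$:
\begin{enumerate}[\textup{(}i\textup{)}]
\item the labels $\lambda(\alpha), \lambda^*(\alpha)$ are integers;
\item up to a common factor, they are the labels of a block of unipotent representations of an adjoint simple $p$-adic group.
\end{enumerate}
\end{conj}

As in \cite{Sol}, the common factor accounts for an unramified change of the base field. The labels of unipotent blocks were computed in \cite{Lus1,Lus2}, and they are listed in \cite[Table 1]{Sol}. That list includes:
\begin{itemize}
\item simply laced root systems, with label 1;
\item $B_n$, with long label 1 or 2 and any integers $\lambda > 0$, $\lambda^* \geq 0$ on the short roots;
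\item $C_n$, with short label 1 or 2 and any positive integer on the long roots;
\item $F_4$ with labels in $\{1,2\}$ and $G_2$ with labels in $\{1,3\}$, up to a common factor.
\end{itemize}

We regard as the main theorem of \cite{Sol} the one which covers the infinite families of simple groups: Conjecture \ref{conj:A} holds for the pure inner forms of quasi-split classical groups, for the inner forms of type $A$, and for all groups isogenous to these \cite[\S 4.3--4.4]{Sol}. Our goal is a simpler proof of that theorem. Let $G_\Sc$ be the simply connected cover of the derived group $G_\der$.

\begin{thmintro}\label{thm:B}
\textup{(see Paragraph \ref{par:general})}\\
Let $F$ be any non-archimedean local field. Suppose that $G_\Sc$ is a product of Weil restrictions of groups $SL_n(D)$, $SU(V)$, $Sp(V)$ and $\mathrm{Spin}(V)$, where $D$ is a division algebra and $V$ is a vector space over a field. Then Conjecture \ref{conj:A} holds for all Bernstein blocks of $G$.

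More precisely, for each irreducible component of $\Sigma_{\mc O}^\vee$ there is an $m \in \Z_{>0}$ such that one of the following holds.
\enuma{
\item The component is simply laced and all labels equal $m$.
\item It has type $C_n$, the short roots have label $m$ and the long roots have $\lambda = \lambda^* \in m\Z$.
\item It has type $B_n$ and the long roots have label $m$. On the short roots, either $\lambda,\lambda^* \in m\Z$, or $m$ is even and $\lambda, \lambda^*$ are odd multiples of $m/2$.
}
\end{thmintro}

The substance of Theorem \ref{thm:B} is the half-integrality of the reducibility points for a supercuspidal representation $\tau \otimes \sigma_0$ of a maximal Levi subgroup $GL_n \times G_0$, together with a parity condition. For generic representations half-integrality is due to Shahidi \cite{Sha}. The proof in \cite{Sol} first passes to characteristic zero with close local fields \cite{Gan}. There it invokes, via \cite{Hei1}, M\oe glin's classification of discrete series \cite{Moe}, which rests on twisted endoscopy. It ends with a comparison of orthogonal and symplectic parameters. The other approaches that we know restrict the field. Types have been used in odd residual characteristic \cite{MiSt,BHS}, and Ohara \cite{Oha} used them to prove a version of Conjecture \ref{conj:A} for all tame groups whose Weyl group has order prime to $p$. Over local function fields, Gan and Lomel\'i \cite{GaLo} compute $\mu$-functions globally.

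Our argument uses nothing about $\sigma_0$ except that it is supercuspidal. Let $t$ be the torsion number of $\tau$, put $Q = q^t$ and $\nu = |\det|$, and let $\ell$ be a prime modulo which $Q$ has order $k$. Modulo $\ell$, the representation
\[
\tau \times \tau\nu \times \cdots \times \tau\nu^{k-1}
\]
has a constituent that lifts to a supercuspidal representation $\tau'$ of $GL_{kn}$. For many $\ell$ we can choose a $\tau'$ without self-dual unramified twists, and then the $\mu$-function of $\tau' \otimes \sigma_0$ is constant. The product formula for $\mu$ turns this into the congruence
\[
(q_\alpha q_{\alpha*}^{\pm 1})^k \equiv (-1)^{k+1} \pmod \ell .
\]
Chebotarev's theorem then shows that $q_\alpha q_{\alpha*}^{\pm 1}$ is a power of $Q$ or of $\sqrt Q$.

Apart from Harish-Chandra's general theory, the deep inputs concern only general linear groups. They are the known reducibility points (Theorem \ref{thm:GL}, which settles type $A$, as it does in \cite{Sol}) and the local Langlands correspondence with its reduction modulo $\ell$ (Theorem \ref{thm:Vig}). Several ideas are borrowed. Intertwining operators modulo $\ell$ were developed by Dat \cite{Dat}, see also \cite{DHKM,MoTr}; we prove the easy case that we need. Cuspidal lifts like $\tau'$ go back to Vign\'eras \cite{Vig1,Vig2}. The last step is a variant of the support problem, solved by Corrales-Rodrig\'a\~nez and Schoof \cite{CoSc}. We are not aware of an earlier determination of reducibility points along these lines.

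Two further theorems of \cite{Sol} come out with little extra work. One is the reduction to simply connected groups (Proposition \ref{prop:iso}). The other is:

\begin{thmintro}\label{thm:C}
\textup{(see Theorem \ref{thm:PS})}\\
Conjecture \ref{conj:A} holds for the principal series of all quasi-split groups, with the explicit parameters found in \textup{\cite[\S 4.1--4.2]{Sol}}.
\end{thmintro}

We do not reprove the case analysis for the other blocks of exceptional groups in \cite[\S 4.5--4.7]{Sol}. It relies on upper bounds for the labels of classical groups, which are not part of Conjecture \ref{conj:A} and which our congruences do not give.

\section{Intertwining operators and $q$-parameters}\label{sec:1}

Let $p$ be the residual characteristic of $F$. We use the same letter for an $F$-group and its group of rational points. Haar measures on unipotent groups are chosen so that compact open subgroups have volume in $p^\Z$. Parabolic induction is normalized, and supercuspidal representations are irreducible.

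Let $\sigma \in \mc O$, let $A_M$ be the maximal split central torus of $M$ and put $\mf a_M = X_*(A_M) \otimes \R$. For an indivisible root $\alpha$ of $A_M$, let $M_\alpha \supset M$ be the corresponding Levi subgroup, in which $M$ is maximal.

Let $P = LU$ and $\bar P = L \bar U$ be opposite parabolic subgroups, and let $\pi$ be an $L$-representation of finite length. The intertwining operator
\begin{equation}\label{eq:J}
J_{\bar P|P} : I_P^G(\pi \otimes \chi) \to I_{\bar P}^G(\pi \otimes \chi), \qquad
(J_{\bar P|P} f)(g) = \int_{\bar U} f(\bar u g) \, d\bar u ,
\end{equation}
converges for sufficiently dominant unramified characters $\chi$, and it is rational in $\chi$ \cite[\S IV.1]{Wal}. When $J_{P|\bar P} J_{\bar P|P}$ is a scalar, we call that scalar $j(\pi \otimes \chi)$. This happens if $\pi$ is supercuspidal, and then $j$ is a constant times $\mu^{-1}$. We write $j_\alpha$ for the function on $\mc O$ obtained from $M \subset M_\alpha$. It also happens if $L \supset M$ and $\pi$ is parabolically induced from $\sigma$. In that case, by \cite[\S IV.1 and \S IV.3]{Wal},
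\begin{equation}\label{eq:prod}
j(\pi \otimes \chi) = p^a \prod\nolimits_\alpha j_\alpha(\sigma \otimes \chi) \quad \text{for some } a \in \Z ,
\end{equation}
where $\alpha$ runs over the indivisible roots of $A_M$ in $\mathrm{Lie}(U)$. Put
\[
A_{x,y}(X) = \frac{(1 - xX)(1 - x^{-1}X)(1 + yX)(1 + y^{-1}X)}{(1 - X^2)^2} .
\]
The next result is due to Harish-Chandra and Silberger.

\begin{thm}\label{thm:HC}
\textup{\cite[\S 5.4]{Sil2}, \cite[\S 1]{Sil3}, see also \cite[\S 1]{Hei2}}
\enuma{
\item If $j_\alpha$ has a pole at $\sigma' \in \mc O$, then some element of $N_{M_\alpha}(M) \setminus M$ fixes $\sigma'$, and the induction of $\sigma'$ to $M_\alpha$ is irreducible. If $j_\alpha$ has no poles, it is constant.
\item Suppose that no twist of $\sigma'$ by a character of $M_\alpha$ is unitary. Then the induction of $\sigma'$ to $M_\alpha$ is reducible if and only if $j_\alpha(\sigma') = 0$.
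\item If $j_\alpha$ is not constant, then $j_\alpha = c \, A_{q_\alpha, q_{\alpha*}}(X_\alpha)$ with $c \neq 0$, $q_\alpha > 1$ and $q_\alpha \geq q_{\alpha*} \geq 1$. Here $X_\alpha$ is the function $\sigma \otimes \chi \mapsto \chi(h_\alpha^\vee)$ on $\mc O$, for a suitable unitary base point $\sigma$ and a certain $h_\alpha^\vee \in M$ whose image in $\mf a_M$ is a positive multiple of $\alpha^\vee$.
}
\end{thm}

The images of the $h_\alpha^\vee$ form the root system $\Sigma_{\mc O}^\vee$. The $q$-parameters are invariant under its Weyl group, and $q_{\alpha*} > 1$ can only occur for the short roots of a component $B_n$ with $n \geq 1$ \cite[\S 3]{SolEnd}. Hence Conjecture \ref{conj:A}.(i) is equivalent with its formulation in \cite{Sol}, in terms of powers of $q$ and $q^{1/2}$.

We note that
\begin{equation}\label{eq:double}
A_{x,x}(X) = A_{x^2,1}(X^2).
\end{equation}
If $q_\alpha = q_{\alpha*}$, we replace $(X_\alpha, q_\alpha, q_{\alpha*})$ by $(X_\alpha^2, q_\alpha^2, 1)$, as is also done in \cite[\S 4.1 and \S 4.4]{Sol}. This turns $B_n$ into $C_n$ and the labels $(\lambda,0)$ into $(\lambda,\lambda)$, and it does not change $\mc H(\mc O,G)$. \emph{Thus from now on $q_\alpha > q_{\alpha*}$.}

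\begin{lem}\label{lem:read}
Let $\chi_z$ be the unramified character attached to $z \in \mf a_M^* \otimes \C$. For any $\sigma \in \mc O$, the functions $z \mapsto j_\alpha(\sigma \otimes \chi_z)$ determine $\Sigma_{\mc O}^\vee \subset \mf a_M$ and all $q$-parameters.
\end{lem}
\begin{proof}
If such a function is not constant, it equals $c \, A_{q_\alpha,q_{\alpha*}}(b e^{\kappa s})$, where $s = \langle z, \alpha^\vee \rangle$ and $\kappa > 0$ measures the length of $h_\alpha^\vee$. As $q_\alpha > q_{\alpha*}$, the zeros $s$ with largest real part form one coset of $2\pi i \kappa^{-1}\Z$. That determines $\kappa$, and then the real parts of the zeros determine $q_\alpha$ and $q_{\alpha*}$.
\end{proof}

Let $D$ be a central division algebra over a local field $E$ with residue field of order $q_E$. Let $\nu$ be the absolute value of the reduced norm on $GL_n(D)$. The torsion number $t$ of a supercuspidal representation $\tau$ is the number of unramified characters that fix it. With $Q = q_E^t$, we have $\tau\nu^s \cong \tau$ if and only if $Q^s = 1$.

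\begin{thm}\label{thm:GL}
\textup{\cite{BeZe,Zel}, and \cite[\S 4]{Sec} for $D \neq E$}\\
There is an integer $e = e(\tau) \geq 1$, equal to 1 if $D = E$, such that for supercuspidal $\tau'$ the induced representation $\tau \times \tau'$ is reducible if and only if $\tau' \cong \tau\nu^{\pm e}$.
\end{thm}

By Theorem \ref{thm:HC}, $j$ is therefore constant on the orbit of $\tau \otimes \tau'$ unless $\tau'$ is an unramified twist of $\tau$, and
\begin{equation}\label{eq:GL}
j(\tau\nu^a \otimes \tau\nu^b) = c' A_{Q^e,1}(Q^{b-a}) \quad \text{for a constant } c' \neq 0.
\end{equation}

\section{Reduction to four families of groups}\label{sec:2}

The following is shown in \cite[\S 2]{Sol}, starting from the same comparison of integrals. Lemma \ref{lem:read} removes the case distinctions made there.

\begin{prop}\label{prop:iso}
Let $\eta : \tilde G \to G$ be the natural map from $\tilde G = G_\der$ or $\tilde G = G_\Sc$, and put $\tilde M = \eta^{-1}(M)$. Then $\sigma$ and any irreducible summand $\tilde\sigma$ of $\eta^*\sigma$ give the same root system and the same $q$-parameters.

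Conjecture \ref{conj:A} holds for $G$ if and only if it holds for $G_\der$, and it holds for $G$ if it holds for $G_\Sc$.
\end{prop}
\begin{proof}
The representation $\eta^*\sigma$ is a finite direct sum of supercuspidal representations \cite{Sil1}, \cite[\S 2]{Tad}. The map $\eta$ identifies the unipotent radicals of corresponding parabolic subgroups, and also the flag varieties. Hence pullback of functions identifies the representations induced from $\sigma \otimes \chi$ and from $\eta^*(\sigma \otimes \chi)$, and it commutes with \eqref{eq:J}. So $j_\alpha(\sigma \otimes \chi) = j_\alpha(\tilde\sigma \otimes \eta^*\chi)$, and Lemma \ref{lem:read} applies. Finally, for $\tilde G = G_\der$ every supercuspidal $\tilde M$-representation arises as such a $\tilde\sigma$ \cite[Propositions 2.2 and 2.7]{Tad}.
\end{proof}

The root system of a direct product is the union of those of the factors. Weil restriction preserves the $q$-parameters, so it multiplies all labels by a residue degree. It therefore suffices to prove Theorem \ref{thm:B} for
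\begin{equation}\label{eq:four}
GL_n(D), \qquad Sp(V), \qquad U(V), \qquad \mathrm{GSpin}(V),
\end{equation}
whose derived groups are the simply connected groups in its statement.

\section{Reduction modulo $\ell$}\label{sec:3}

Let $\ell \neq p$ be a prime. A field isomorphism $\iota : \C \to \overline{\Q}_\ell$ provides a valuation ring $\mf o \subset \C$ with residue field $\overline\F_\ell$. Congruences and reductions refer to its maximal ideal. Every place of $\overline\Q$ above $\ell$ arises from some $\iota$.

An admissible representation is \emph{integral} if it has a stable $\mf o$-lattice. A supercuspidal representation whose central character has finite order is integral, for every $\iota$ \cite[II.4.12]{Vig1}. Tensor products and parabolic induction preserve lattices and commute with reduction. A rational function is \emph{integral} if it is a quotient of polynomials over $\mf o$ whose denominator has nonzero reduction.

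Let $P = LU$ be a maximal parabolic subgroup, and let $v : L \to \Z$ be a homomorphism such that the modular function $\delta_P$ is a positive power of $q^{-v}$. We consider the unramified characters $T^v$ with $T \in \C^\times$. The next lemma is an elementary case of the theory in \cite{Dat,DHKM,MoTr}.

\begin{lem}\label{lem:j}
Let $\pi$ be an $L$-representation of finite length for which the scalar $j(T) = j(\pi \otimes T^v)$ is defined.
\enuma{
\item Suppose that $\pi$ has a stable lattice $\Lambda$. Then $j(T)$ is integral. Its reduction is determined by any one nonzero subquotient $\varrho$ of the reduction of $\Lambda$.
\item Suppose that $\pi$ is integral for all $\iota$ and that $j(T) = c \, A_{x,y}(T^d)$, with $c \neq 0$ and $d \in \Z_{>0}$. Then $c,x,y$ are algebraic numbers.
}
\end{lem}
\begin{proof}
(a) We realize the induced representations on functions on a special maximal compact subgroup $K$ in good position, so that their spaces do not depend on $T$. Write $\bar u \in \bar U$ as $u l k$ with $u \in U$, $l \in L$, $k \in K$. The function $\bar u \mapsto v(l)$ is proper and bounded below \cite[\S II.3]{Wal}. Splitting \eqref{eq:J} according to its values gives the Laurent expansion
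\[
J := J_{\bar P|P} = \sum\nolimits_{r \gg -\infty} J_r T^r .
\]
Each $J_r$ integrates a locally constant function over a compact set, so it is given by finite sums with coefficients in $\Z[p^{-1/2}] \subset \mf o$. Hence $J_r$ is defined for every smooth $\mf o[L]$-module, naturally in that module. In the same way $J' := J_{P|\bar P}$ has a natural expansion in powers of $T^{-1}$.

Choose an open normal pro-$p$ subgroup $K' \subset K$ such that $\Ind_{K \cap P}^K \varrho$ has nonzero $K'$-invariants. Inducing and taking $K'$-invariants is an exact functor, which sends $\Lambda$ to a free $\mf o$-module of finite rank. On those invariants $J$ and $J'$ are matrices of rational functions, whose expansions have coefficients in $\mf o$. Choose common denominators $b, b'$ for them, scaled to lie in $\mf o[T]$ and to have nonzero reductions. Then $bJ$ and $b'J'$ are matrices over $\mf o[T,T^{-1}]$, and
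\[
(b'J')(bJ) = b b' j(T) \cdot \mathrm{id} .
\]
Thus $j(T)$ is integral. Reduce this equation and pass to the subquotient $\varrho$. We find that the two series $J, J'$ of $\varrho$ are expansions of rational operators, whose product is the reduction of $j(T)$. These operators depend only on $\varrho$.

(b) By (a) and Gauss's lemma, the polynomial $(1 - T^{2d})^2 j(T)$ has coefficients in $\mf o$, for every $\iota$. A transcendental number lies outside $\mf o$ for some $\iota$. So the coefficients are algebraic, and hence so are the constant term $c$ and the roots.
\end{proof}

The local Langlands correspondence \cite{LRS,HaTa,Hen} is a bijection from the supercuspidal representations of $GL_n(E)$ to the irreducible $n$-dimensional representations of the Weil group $W_E$. It respects twists, duals and Galois conjugation, and it matches central characters with determinants. Vign\'eras showed that it descends to a bijection between supercuspidal supports modulo $\ell$ and semisimple $W_E$-representations modulo $\ell$. We use this as follows.

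\begin{thm}\label{thm:Vig}
\textup{\cite[Th\'eor\`eme 1.6]{Vig2}}\\
Let $\tau_1, \ldots, \tau_k, \tau'$ be integral supercuspidal representations of general linear groups over $E$, with Langlands parameters $\phi_1, \ldots, \phi_k, \phi'$. Suppose that the reductions of the $\phi_i$ are irreducible and are the composition factors of the reduction of $\phi'$. Then the reduction of $\tau'$ is irreducible, and it is a subquotient of the reduction of $\tau_1 \times \cdots \times \tau_k$.
\end{thm}

To return from congruences to equalities we need a version of the main result of \cite{CoSc} for odd orders only. The first half of its proof follows the method of that paper. Recall Bang's theorem \cite{Bang}: for integers $a \geq 2$ and $N > 6$ there is a prime modulo which $a$ has order $N$. Such a prime is larger than $N$.

\begin{lem}\label{lem:support}
Let $Q = p^f > 1$ and let $z \in \R_{>0}$ be algebraic. Suppose that, for all but finitely many primes $\ell$ modulo which $Q$ has odd order $k$, we have $z^k \equiv 1$ at every place above $\ell$. Then $z \in Q^\Z$.
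\end{lem}
\begin{proof}
Let $K = \Q(z, \sqrt Q) \subset \R$, let $r$ be an odd prime that is unramified in $K$, and put $K_r = K(\mu_r, Q^{1/r})$. Every nontrivial subextension of $K(\mu_r)/K$ ramifies above $r$, and $[K_r : K(\mu_r)]$ is odd. Hence $\sqrt{-1} \notin K_r$.

Suppose that $z$ is not an $r$-th power in $K_r$. Then $K_r(\sqrt{-1}, z^{1/r})/K_r$ is cyclic of degree $2r$. By Chebotarev's theorem, infinitely many primes of $K_r$ of degree one are inert in it. In their residue fields $\F_\ell$, $Q$ is a square and $-1$ is not, so $Q$ has odd order. Moreover $Q$ is an $r$-th power there and $z$ is not, so $z \notin \langle Q \rangle$. This contradicts the hypothesis.

Kummer theory now gives $z \in Q^\Z K(\mu_r)^{\times r}$, and taking norms we get $z \in Q^\Z K^{\times r}$. This holds for almost all $r$, and $K^\times / \{\pm 1\}$ is a free abelian group. So $z$ and $Q$ are multiplicatively dependent, that is, $z = p^a$ with $a \in \Q$.

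For each large odd $k$, choose a prime $\ell$ modulo which $p$ has order $fk$. Then $Q$ has order $k$. Any conjugate of $z$ is $\zeta z$ for a root of unity $\zeta$. The hypothesis gives $\zeta^k \equiv 1$, so $\zeta^k = 1$ because $\ell$ is large. Using $k$ and $k+2$ we get $\zeta = 1$. Hence $z$ is rational and $a \in \Z$. Finally $p^{ak} \equiv 1 \bmod \ell$ shows that $f$ divides $a$.
\end{proof}

\section{Computation of the parameters}\label{sec:4}

\subsection{Maximal Levi subgroups of classical groups}\label{par:max} \

Let $V_0$ be a nondegenerate symplectic, Hermitian or quadratic space, possibly zero. In the quadratic case we assume that it is not a hyperbolic plane. Let $E/F$ be the separable quadratic extension in the Hermitian case, and put $E = F$ otherwise. Let $G_n$ be the group $Sp$, $U$ or GSpin of the sum of $V_0$ and $n$ hyperbolic planes, where GSpin of the zero space means $GL_1$. It has a Levi subgroup $GL_n(E) \times G_0$.

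Fix a supercuspidal $G_0$-representation $\sigma_0$. After an unramified twist we may assume that its central character has finite order. In the quadratic case let $\omega$ be the restriction of that character to the central $GL_1$, and otherwise put $\omega = 1$. For a representation $\tau$ of $GL_n(E)$ we write
\[
\tau^* = {}^\gamma\tau^\vee \otimes (\omega \circ \det), \qquad \text{where $\gamma$ generates } \mathrm{Gal}(E/F).
\]
Interchanging the two isotropic subspaces that define the Levi subgroup changes the first factor of $\tau \otimes \sigma_0$ into $\tau^*$ (for GSpin see \cite{AsSh,HuSa}). By Theorem \ref{thm:HC}.a, for supercuspidal $\tau$:
\begin{equation}\label{eq:const}
j(\tau\nu^s \otimes \sigma_0) \text{ can only have a pole where } (\tau\nu^s)^* \cong \tau\nu^s,
\end{equation}
and it is constant if there is no such $s$.

Suppose that $j(\tau\nu^s \otimes \sigma_0)$ is not constant. We twist $\tau$ so that $X_\alpha(\tau \otimes \sigma_0) = 1$. Then $\tau^* \cong \tau$, which implies that the central character of $\tau$ has finite order. Let $t$ be its torsion number and put
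\[
Q = q_E^t, \qquad X = Q^{-s}.
\]
Since $\tau\nu^s$ depends only on $X$, we have $X_\alpha = X^d$ for a nonzero integer $d$. By \eqref{eq:const} all poles satisfy $X^2 = 1$. So either $|d| = 1$, or $|d| = 2$ and $q_{\alpha*} = 1$. In view of \eqref{eq:double} and $A_{x,y}(X^{-1}) = A_{x,y}(X)$, in both cases
\begin{equation}\label{eq:shape}
j(\tau\nu^s \otimes \sigma_0) = c \, A_{x,y}(X) \quad \text{with } x \geq y \geq 1, \; x > 1 .
\end{equation}
Here $(q_\alpha, q_{\alpha*}) = (x,y)$ if $|d| = 1$, while $x = y$ and $(q_\alpha,q_{\alpha*}) = (x^2,1)$ if $|d| = 2$.

\begin{lem}\label{lem:lift}
There is an $R \in \{1, \sqrt Q\} \cap q^\Z$, different from 1 if $E/F$ is unramified quadratic, such that the following holds for almost all primes $\ell$ and all $\iota$.

Suppose that $-R \notin \langle Q \rangle \subset \F_\ell^\times$, and let $k$ be the order of $Q$ modulo $\ell$. Then $GL_{kn}(E)$ has a supercuspidal representation $\tau'$, with central character of finite order, such that:
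\enuma{
\item no unramified twist of $\tau'$ is fixed by $*$;
\item the reduction of $\tau'$ is a subquotient of the reduction of
\[
\Pi = \tau \times \tau\nu \times \cdots \times \tau\nu^{k-1}.
\]
}
\end{lem}
\begin{proof}
Let $E_r/E$ be unramified of degree $r$ and let $I \subset W_E$ be the inertia group. For $w \in W_F$ let $\|w\| \in q^\Z$ be the power by which $w$ acts on roots of unity of order prime to $p$. For a representation $\theta$ of $I$ put $\theta^w(g) = \theta(w g w^{-1})$. If $\xi$ is a tame character of $I$, then $\xi^w = \xi^{\|w\|}$.

The Langlands parameter $\phi$ of $\tau$ is irreducible and its determinant has finite order, so it has finite image. By Clifford theory $\phi = \Ind_{W_{E_t}}^{W_E} \rho$, where $\theta := \rho|_I$ is irreducible and has stabilizer $W_{E_t}$ in $W_E$.

Let $C = W_E$ if $E = F$, and $C = W_F \setminus W_E$ otherwise. Since $\tau^* \cong \tau$, the set
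\[
C_\theta = \{ w \in C : \theta^w \cong \theta^\vee \otimes \omega \}
\]
is nonempty, hence a coset of $W_{E_t}$. For $w \in C_\theta$ the element $w^2 \in W_E$ fixes $\theta$, so $\|w\|^2 \in Q^\Z$. Thus the values of $\|\cdot\|$ on $C_\theta$ form a coset $R Q^\Z$ with $R \in \{1,\sqrt Q\} \cap q^\Z$. If $E/F$ is unramified quadratic, these values are odd powers of $q$, so $R \neq 1$.

Let $\ell$ be prime to $2p$ and to the orders of the images of $\phi$ and $\omega$. The residue field of $E_{tk}$ has $Q^k \equiv 1 \bmod \ell$ elements, so $W_{E_{tk}}$ has a tame character $\xi$ of order $\ell$ which is nontrivial on $I$. Put
\[
\phi' = \Ind_{W_{E_{tk}}}^{W_E} (\rho \otimes \xi).
\]
On a pro-$\ell$ Sylow subgroup of $I$, all $\theta^w$ and $\omega$ are trivial, while $\xi$ is not. So in the isomorphisms below we may compare the factors $\theta$ and $\xi$ separately.

If $w \in W_E$ fixes $\theta \otimes \xi$, then $w \in W_{E_t}$ and $\|w\| \equiv 1 \bmod \ell$, that is, $w \in W_{E_{tk}}$. Hence $\phi'$ is irreducible. It has finite image and dimension $kn$. Let $\tau'$ be the corresponding supercuspidal representation.

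(a) If an unramified twist of $\tau'$ is fixed by $*$, then $(\theta \otimes \xi)^w \cong (\theta \otimes \xi)^\vee \otimes \omega$ on $I$, for some $w \in C$. This means that $w \in C_\theta$ and $\|w\| \equiv -1 \bmod \ell$. Then $-R \in \langle Q \rangle$, contrary to the assumption.

(b) As $\xi \equiv 1$, the reduction of $\phi'$ has the same composition factors as that of
\[
\Ind_{W_{E_{tk}}}^{W_E} \rho = \bigoplus\nolimits_\chi \Ind_{W_{E_t}}^{W_E} (\rho \otimes \chi).
\]
Here $\chi$ runs over the unramified characters of $W_{E_t}$ with $\chi^k = 1$. Since $Q$ has order $k$, these are congruent to the restrictions of $1, \nu, \ldots, \nu^{k-1}$. So we obtain the reductions of the $\phi \otimes \nu^i$. Those are irreducible because $\ell$ does not divide $|\phi(W_E)|$. Now apply Theorem \ref{thm:Vig}.
\end{proof}

\begin{prop}\label{prop:cong}
The numbers $x,y$ are algebraic. For almost all $\ell$ with $-R \notin \langle Q \rangle \subset \F_\ell^\times$, and at every place above $\ell$,
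\[
(xy)^k \equiv (x/y)^k \equiv (-1)^{k+1} ,
\]
where $k$ is the order of $Q$ modulo $\ell$.
\end{prop}
\begin{proof}
Write $A = A_{x,y}$ and
\[
B(Y) = A_{Q,1}(Y) = (1 - QY)(1 - Q^{-1}Y)(1 - Y)^{-2}.
\]
Lemma \ref{lem:j}.b, applied to $\tau \otimes \sigma_0$ and to $\tau \otimes \tau$, shows that $c,x,y$ and the constant $c'$ from \eqref{eq:GL} are algebraic. We discard the finitely many $\ell$ above which one of them is not a unit.

Consider $GL_n(E)^k \times G_0 \subset GL_{kn}(E) \times G_0 \subset G_{kn}$, and number the factors $GL_n(E)$ by $0 \leq i < k$. In the usual coordinates, the roots in \eqref{eq:prod} are one multiple of each $e_i$, and the $e_i + e_{i'}$ with $i < i'$. The first kind contributes $j(\tau\nu^{i+s} \otimes \sigma_0)$. The second kind contributes the $j$-function for $GL_{2n}(E)$ of
\[
\tau\nu^{i+s} \otimes (\tau\nu^{i'+s})^* \cong \tau\nu^{i+s} \otimes \tau\nu^{-i'-s} .
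\]
By \eqref{eq:shape} and \eqref{eq:GL}, $j(\Pi\nu^s \otimes \sigma_0)$ is therefore a unit of $\mf o$ times
\begin{equation}\label{eq:Phi}
\prod\nolimits_i A(Q^{-i}X) \prod\nolimits_{i<i'} B(Q^{-i-i'}X^2).
\end{equation}
On the other hand, $j(\tau'\nu^s \otimes \sigma_0)$ is constant, by Lemma \ref{lem:lift}.a and \eqref{eq:const}. These two $j$-functions are rational in $T = q_E^{-s}$, where $X = T^t$. They have the same reduction, by Lemmas \ref{lem:lift}.b and \ref{lem:j}.a. So the reduction of \eqref{eq:Phi} is constant, and $X = 0$ shows that it equals 1.

The rest is a calculation in $\overline\F_\ell(X)$, based on $\prod_i (1 - aQ^{-i}X) = 1 - a^k X^k$. That identity gives $\prod_i B(Q^{-i}Y) = 1$, so the product of $B(Q^{-i-i'}X^2)$ over \emph{all} pairs $(i,i')$ is 1. Squaring \eqref{eq:Phi}, we obtain
\[
\prod\nolimits_i A(Q^{-i}X)^2 = \prod\nolimits_i B(Q^{-2i}X^2).
\]
Put $Z = X^k$ and $\epsilon = Q^{k/2} = \pm 1$. We clear denominators and take the square roots with constant term 1:
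\begin{multline*}
(1 - x^k Z)(1 - x^{-k}Z)(1 - (-y)^k Z)(1 - (-y)^{-k}Z) \\
= (1 - Z)(1 - (-1)^k Z)(1 - \epsilon Z)(1 - (-1)^k \epsilon Z).
\end{multline*}
The right hand side equals $(1 - Z^2)^2$. For odd $k$ this is clear, and for even $k$ it holds because $\epsilon = -1$. Hence $x^k = \pm 1$ and $(-y)^k = -x^k$, which gives the claim.
\end{proof}

\begin{thm}\label{thm:rank1}
If $R = 1$, then $xy$ and $x/y$ are powers of $Q$. If $R = \sqrt Q$, they are odd powers of $R$. In particular $\tau\nu^s \rtimes \sigma_0$ can be reducible for real $s$ only if $s \in \frac12\Z$.
\end{thm}
\begin{proof}
Let $z = xy$ or $z = x/y$. Suppose that $R = 1$. If $Q$ has odd order $k$ modulo $\ell$, then $-1 \notin \langle Q \rangle$. So Proposition \ref{prop:cong} gives $z^k \equiv 1$ for almost all such $\ell$, and Lemma \ref{lem:support} gives $z \in Q^\Z$.

Suppose that $R = \sqrt Q$. If $R$ has odd order $k$ modulo $\ell$, then $\langle Q \rangle = \langle R \rangle$ does not contain $-R$. As before we get $z = R^a$ with $a \in \Z$. Now take a large prime $\ell$ modulo which $Q$ has even order $k$. Then $(-R)^k = R^k \equiv -1$, so again $-R \notin \langle Q \rangle$. Proposition \ref{prop:cong} says that $R^{ak} \equiv -1$, so $a$ is odd.

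In both cases $x^2 \in Q^\Z$, and the last claim follows from Theorem \ref{thm:HC}.b.
\end{proof}

\subsection{Arbitrary Levi subgroups of classical groups}\label{par:general} \

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume that $G$ is one of the groups \eqref{eq:four}. For $GL_n(D)$ all components have type $A$, and \eqref{eq:GL} gives case (a) with $m = t e$.

For the other three families,
\[
M = GL_{n_1}(E) \times \cdots \times GL_{n_r}(E) \times G_0, \qquad
\sigma = \tau_1 \otimes \cdots \otimes \tau_r \otimes \sigma_0 ,
\]
with $G_0$ as in Paragraph \ref{par:max}. (A quadratic hyperbolic plane is counted as a factor $GL_1$.) The roots of $A_M$ are the $\pm e_i \pm e_{i'}$ and multiples of the $e_i$. We twist each $\tau_i$ by $\nu^{s_i}$.

For $\beta = e_i - e_{i'}$ or $\beta = e_i + e_{i'}$, $j_\beta$ is the $j$-function for $GL_{n_i + n_{i'}}(E)$ of $\tau_i \otimes \tau_{i'}$ or of $\tau_i \otimes \tau_{i'}^*$, respectively. Hence all $\tau_i$ involved in one irreducible component of $\Sigma_{\mc O}^\vee$ have the same torsion number $t$. Write $Q = q_E^t = q^m$. By \eqref{eq:GL}, the roots $\pm e_i \pm e_{i'}$ in this component have labels $\lambda = \lambda^* = m$, and their functions $X_\beta$ are constants times $Q^{\pm s_i \pm s_{i'}}$. If the component has no other roots, we are in case (a).

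Otherwise the component contains a multiple $\alpha$ of some $e_i$, and it has type $B_n$ or $C_n$. All such roots in it are conjugate under its Weyl group, and $j_\alpha$ is given by \eqref{eq:shape}. If $x > y$, then $X_\alpha$ is a constant times $Q^{\pm s_i}$, so the type is $B_n$. The labels are given by $q^\lambda = xy$ and $q^{\lambda^*} = x/y$, and Theorem \ref{thm:rank1} yields case (c). Here $R \in q^\Z$ ensures that $m$ is even when $R = \sqrt Q$.

If $x = y$, then $X_\alpha$ is a constant times $Q^{\pm 2 s_i}$, so the type is $C_n$. As $x/y = 1$, Theorem \ref{thm:rank1} forces $R = 1$ and $q^\lambda = x^2 \in Q^\Z$. That is case (b).

In all cases the labels are integers. After division by $m$, or by $m/2$ in the second half of (c), they occur in the list following Conjecture \ref{conj:A}.
\end{proof}

\subsection{Principal series of quasi-split groups} \

Let $G$ be quasi-split and let $M$ be the centralizer of a maximal split torus. For an indivisible root $\alpha$, let $F_\alpha$ be the field of definition of an absolute root above $\alpha$. Then $(M_\alpha)_\Sc$ is either $SL_2(F_\alpha)$ or the quasi-split group $SU_3$ of a quadratic extension $F_\alpha/F'$. The reducibility points for $SU_3$ were first computed by Keys \cite{Key}. We recover them from Theorem \ref{thm:rank1} and a standard unitarity bound.

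\begin{thm}\label{thm:PS}
Conjecture \ref{conj:A} holds for $\mc O$. If $j_\alpha$ is not constant, then
\[
(q_\alpha, q_{\alpha*}) = \begin{cases}
(q_{F_\alpha}, 1) & \text{for } SL_2(F_\alpha), \\
(q_{F'}^2, q_{F'}) & \text{for } SU_3, \text{ if $F_\alpha/F'$ and $\sigma|_{M \cap SU_3}$ are unramified}, \\
(q_{F'}, 1) & \text{for } SU_3, \text{ otherwise}.
\end{cases}
\]
\end{thm}
\begin{proof}
By Section \ref{sec:2} we can compute the $q$-parameters in $GL_2(F_\alpha)$ or in $U_3$. The first case is \eqref{eq:GL} with $t = e = 1$. In the second case we may assume that $F' = F$, and we use Paragraph \ref{par:max} with $E = F_\alpha$, $t = 1$ and $Q = q_E$.

Identify the torus of $SU_3$ with $E^\times$, so that the modular function of the Borel subgroup is $\nu^2$. Suppose that $j(\chi\nu^s) = 0$ with $\chi$ unitary and $s > 0$. By \eqref{eq:shape}, $j$ has a pole at $\chi$ and no zero at $\chi\nu^u$ for $0 < u < s$. By Theorem \ref{thm:HC}, $\chi$ is Weyl invariant and the induction of $\chi\nu^u$ is irreducible for $0 \leq u < s$. These representations form a complementary series, so the Langlands quotient $\pi$ at $u = s$ is unitary.

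The Jacquet module of $\pi$ is $\chi\nu^{-s}$. So $\pi$ has a matrix coefficient of absolute value $\nu(a)^{1-s}$ for all $a \in E^\times$ with $\nu(a)$ small \cite[\S 4]{Cas}. Matrix coefficients of unitary representations are bounded, so $s \leq 1$. If $s = 1$, this coefficient does not vanish at infinity. Then $\pi$ is trivial by the Howe--Moore theorem \cite{HoMo}, and $\chi = 1$. Conversely, the induction of $\nu$ is reducible. Thus $x \leq Q$ and $y < Q$, and $x = Q$ if and only if $\sigma$ is unramified on this torus.

If $E/F$ is unramified, then $Q = q^2$ and $R = q$. Theorem \ref{thm:rank1} leaves only $(x,y) = (q^2,q)$ and $(q,1)$. If $E/F$ is ramified, then $Q = q$ and $R = 1$. This leaves $(q,1)$ and $(q^{1/2},q^{1/2})$, which both give $(q_\alpha,q_{\alpha*}) = (q,1)$.

For Conjecture \ref{conj:A} we may assume that $G$ is absolutely simple and not covered by Theorem \ref{thm:B}. Then $SU_3$ does not occur, so $\lambda(\alpha) = \lambda^*(\alpha)$ is the residue degree of $F_\alpha/F$. For split $G$ this is 1. For ${}^2E_6$, with relative root system $F_4$, it is 1 or 2. For a triality form of $D_4$, with relative root system $G_2$, it is 1 or 3. The labels are constant on Weyl orbits, so up to a common factor every component occurs in the list following Conjecture \ref{conj:A}.
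\end{proof}

\end{document}
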